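\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\rE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\NC}{\mathit{NC}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Kr}{Kr}
\DeclareMathOperator{\spk}{sp}
\DeclareMathOperator{\rank}{rank}
\let\phi=\varphi
\allowdisplaybreaks

\title[Optimal hypotheses for real infinitesimal freeness]{Optimal hypotheses for real infinitesimal freeness of invariant random matrices}
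\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C\'ebron and Mingo proved that independent orthogonally invariant ensembles are asymptotically real infinitesimally free if they have limit infinitesimal laws and limit second order laws. We replace the second order hypothesis by a necessary and sufficient condition. For real ensembles with non-scalar limits, the condition is that the traces have variance $o(N)$. At variance of order $N$ the rule changes, and we find the additional term. We also show that $SO(N)$ is the smallest invariance group for which the theorem holds in large dimension.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Voiculescu \cite{voi} discovered that large independent random matrices in generic position are asymptotically free. The limits of their mixed moments are then given by a universal rule in terms of the limit moments of each matrix. It is natural to ask when the next term, of order $1/N$, is also given by a universal rule.

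Write $\Tr$ for the trace and $\tr=N^{-1}\Tr$. An ensemble of $N\times N$ random matrices has a \emph{limit infinitesimal law} if
\begin{equation}\label{eq:law}
\rE\tr(a)=\tau(a)+N^{-1}\tau'(a)+o(N^{-1})
\end{equation}
for every polynomial $a$ in the matrices and their transposes. Under unitary invariance, the rule for $\tau'$ is the infinitesimal freeness of Biane, Goodman and Nica \cite{bgn}, Belinschi and Shlyakhtenko \cite{bs}, and F\'evrier and Nica \cite{fn}. This was proved for randomly rotated deterministic matrices by Curran and Speicher \cite{cs} and by C\'ebron, Dahlqvist and Gabriel \cite{cdg}. It also follows from the surfaced free probability of \cite{bcgls}. Finite rank matrices were treated by Shlyakhtenko \cite{s} and by Collins, Hasebe and Sakuma \cite{chs}.

Real matrices obey a different rule, as Mingo \cite{m} found for the GOE and Mingo and V\'azquez-Becerra \cite{mvb} found for Wishart matrices. C\'ebron and Mingo \cite{cm} identified this rule and named it \emph{real infinitesimal freeness}. For centred and cyclically alternating $a_1,\dots,a_n$, it says that $\tau'(a_1\cdots a_n)$ is $0$ if $n$ is odd and is $\prod_{i=1}^k\tau(a_ia_{i+k}^t)$ if $n=2k$. Their main result, \cite[Theorem 5.9]{cm}, is that independent ensembles satisfying \eqref{eq:law} are asymptotically real infinitesimally free under two further hypotheses:
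\begin{enumerate}
\item[(a)] in each ensemble, the covariances of unnormalized traces converge and their higher cumulants tend to $0$ (or at least stay bounded);
\item[(b)] all the ensembles, except possibly one, are invariant under $O(N)$.
\end{enumerate}
Subsequent work has treated particular models with independent entries: see Gurrola-Viramontes and Mingo \cite{gvm} for Wigner matrices and, in the complex case, Munoz George and Tseng \cite{mgt} for covariance matrices. In this paper we return to the general theorem and determine exactly how far (a) and (b) can be weakened.

Our first result concerns (a). Consider ensembles of real matrices, or more generally ensembles closed under adjoints, which satisfy \eqref{eq:law} and (b). Suppose that at least two of them have a non-scalar limit. We show in Theorem \ref{thm:main} that they are asymptotically real infinitesimally free \emph{if and only if}
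\begin{equation}\label{eq:var}
\Var(\Tr a)=o(N)\quad\text{for every polynomial $a$ in each ensemble.}
\end{equation}
Thus the variance may be almost $N$ times larger than (a) allows, and nothing is required of the higher cumulants. Independence is needed only through its consequence that the ensembles can be rotated separately. For independent ensembles, Theorem \ref{thm:all} removes the assumption of non-scalar limits and gives a necessary and sufficient condition in all cases.

When the variance has order $N$, as it does for independent eigenvalues, a new rule appears. Let $\sigma(a,b)=\lim N^{-1}\Cov(\Tr a,\Tr b)$. Under a Lyapunov condition we show in Theorem \ref{thm:critical} that, with indices modulo $2k$,
\begin{equation}\label{eq:newrule}
\tau'(a_1\cdots a_{2k})=\prod_{i=1}^k\tau(a_ia_{i+k}^t)
+\sum_{i=1}^k\sigma(a_i,a_{i+k})\prod_{l=1}^{k-1}\tau(a_{i-l}a_{i+l}).
\end{equation}
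That theorem applies to arbitrary complex matrices, and its case $\sigma=0$ contains \cite[Theorem 5.9]{cm}.

Our last result concerns (b). The step from $U(N)$ to $O(N)$ suggests passing to still smaller groups. For ordinary freeness there is much room, and Anderson and Farrell \cite{af} found many random unitaries other than Haar unitaries which produce it. At order $1/N$ no smaller group will do. We show in Theorem \ref{thm:group} that closed subgroups $G_N\subseteq O(N)$ make all bounded deterministic ensembles with limit infinitesimal laws asymptotically real infinitesimally free \emph{if and only if} $G_N\supseteq SO(N)$ for all large $N$. The proof uses Haagerup's non-commutative Grothendieck inequality \cite{h} and two theorems of Guralnick and Tiep \cite{gt}. Through the latter it depends on the classification of finite simple groups.

The paper is arranged as follows. In \textbf{\S\ref{sec:prelim}} we fix the definitions. In \textbf{\S\ref{sec:ibp}} we extend the integration by parts of \cite{cm} to products of traces, and obtain an expansion which is valid however large the fluctuations are. In \textbf{\S\ref{sec:critical}} we prove \eqref{eq:newrule}, and in \textbf{\S\ref{sec:iff}} we prove the necessary and sufficient conditions. Two examples are given in \textbf{\S\ref{sec:examples}}. The theorem on groups is proved in two steps: in \textbf{\S\ref{sec:step1}} we show that $G_N$ is irreducible on the traceless symmetric matrices and on the skew-symmetric matrices, and in \textbf{\S\ref{sec:step2}} we exclude the finite groups with this property.

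\section{Ensembles and Real Infinitesimal Freeness}\label{sec:prelim}

Throughout, $N$ tends to infinity through an infinite set of integers. An \emph{ensemble} is a sequence of tuples $X=(X_1,\dots,X_q)$ of complex $N\times N$ random matrices, with $q$ fixed, whose entries have moments of all orders. We consider ensembles $X^{(1)},\dots,X^{(s)}$ on one probability space. Let $\cA_j$ be the algebra of non-commutative polynomials in variables standing for the matrices of $X^{(j)}$ and their transposes, and let $\cA$ be the algebra of polynomials in all these variables. These algebras carry the linear anti-automorphism $a\mapsto a^t$. Inside a trace, a polynomial is evaluated at the matrices. We refer to the $j$th ensemble as $\cA_j$, and we call an element of $\cA_j$ a \emph{letter of colour $j$}.

An ensemble is \emph{self-adjoint} if $\overline{X_k}=X_{\iota(k)}$ for a fixed involution $\iota$ of $\{1,\dots,q\}$. Its algebra then has an involution $*$ which evaluates to the matrix adjoint. Real ensembles are self-adjoint, and so is $(X,X^t)$ for a Hermitian matrix $X$.

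The ensembles are \emph{separately invariant} if their joint law is unchanged when $X^{(1)},\dots,X^{(s-1)}$ are conjugated by any $s-1$ elements of $SO(N)$, one for each ensemble. After relabelling, this holds for independent ensembles of which all but at most one are $SO(N)$-invariant.

Suppose that each $\cA_j$ satisfies \eqref{eq:law}. We extend $\tau$ to $\cA$ as the free product of its restrictions to the $\cA_j$; this is a trace. A letter $a$ is \emph{centred} if $\tau(a)=0$. A product $a_1\cdots a_n$ of letters with given colours is \emph{alternating} if neighbouring letters have different colours. It is \emph{cyclically alternating} if, in addition, $a_n$ and $a_1$ have different colours.

\begin{notation}
A \emph{test word} is a cyclically alternating product $w=a_1\cdots a_n$ of centred letters, with $n\ge2$. We put
\[
\spk(w)=\prod_{i=1}^k\tau(a_ia_{i+k}^t)\ \text{ if } n=2k,\qquad \spk(w)=0\ \text{ if $n$ is odd}.
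\]
This is the contribution of the spoke diagram in \cite{cm}. It vanishes for $n=2$.
\end{notation}

By \cite[Proposition 3.4]{cm}, the definition of \cite{cm} is equivalent to the following one.

\begin{definition}
The ensembles are \emph{asymptotically real infinitesimally free} if \eqref{eq:law} holds on all of $\cA$, with $\tau$ the free product, and $\tau'(w)=\spk(w)$ for every test word $w$.
\end{definition}

\begin{lemma}\label{lem:test}
Suppose that each $\cA_j$ satisfies \eqref{eq:law}. If $\rE\Tr(w)$ converges for every test word $w$, then \eqref{eq:law} holds on $\cA$. The ensembles are asymptotically real infinitesimally free if and only if $\rE\Tr(w)\to\spk(w)$ for every test word $w$.
\end{lemma}

\begin{proof}
A product of $n\geq2$ letters which is not cyclically alternating equals a product of $n-1$ letters, modulo commutators. Centring the letters of a cyclically alternating product changes it by a combination of shorter products. By induction, $\cA$ is spanned by commutators, letters and test words. Since $\tau$ vanishes on commutators and on test words, both claims follow.
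\end{proof}

We shall use two standard formulas, \cite[Lemma 5.18 and Theorem 14.4]{ns}. Let the $\cA_j$ be free with respect to a functional $\phi$. If $x_p\cdots x_1$ and $y_1\cdots y_r$ are alternating products of $\phi$-centred letters, possibly empty, then
\begin{equation}\label{eq:orth}
\phi(x_p\cdots x_1y_1\cdots y_r)=\delta_{pr}\prod_{i=1}^p\phi(x_iy_i).
\end{equation}
If $a_1,\dots,a_k$ have one colour and $b_1,\dots,b_k$ have another, then
\begin{equation}\label{eq:krew}
\phi(a_1b_1\cdots a_kb_k)=\sum_{\pi\in\NC(k)}\kappa_\pi(a_1,\dots,a_k)\,\phi_{\Kr(\pi)}(b_1,\dots,b_k),
\end{equation}
where the $\kappa_\pi$ are the free cumulants and $\Kr$ is the Kreweras complement.

\section{Integration by Parts for Products of Traces}\label{sec:ibp}

Until Proposition \ref{prop:random}, the tuples $X^{(j)}$ are deterministic. We evaluate polynomials at the tuples $U_jX^{(j)}U_j^t$, where $U_1,\dots,U_s$ are independent and Haar distributed on $SO(N)$. For a letter $a$, the number $\mu(a)=\tr(a)$ does not depend on the $U_j$.

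Fix letters $a_1,\dots,a_n$. A \emph{configuration} is a collection $c$ of non-empty words in which each index $i$ occurs exactly once, either as $a_i$ or as $a_i^t$. There are finitely many configurations. We put
\[
f(c)=\rE\prod_{w\in c}\tr(w).
\]
A configuration is \emph{pure} if each of its words has only one colour. In that case $f(c)$ equals $\mu(c):=\prod_{w\in c}\mu(w)$.

For a single trace, the next lemma is \cite[Proposition 4.1]{cm}. Deriving expansions in $1/N$ from such equations is a well-established method; see for example \cite{gn}.

\begin{lemma}\label{lem:sd}
Let $w=b_1d_1\cdots b_md_m$, where the $b_l$ are non-empty words of colour $j$ and the $d_l$ are non-empty words in the other colours. Let $w=u_lv_l$ be the cut just before $b_l$, and let $w=\hat u_l\hat v_l$ be the cut just after $b_l$. For any configuration $(w,R)$,
\begin{align}\label{eq:sd}
f(w,R)={}&\sum_{l=1}^m f(\hat u_l,\hat v_l,R)-\sum_{l=2}^m f(u_l,v_l,R)\\
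&+\frac1N\sum_{l=1}^m\big[f(u_lv_l^t,R)-f(\hat u_l\hat v_l^t,R)\big]+\frac1{N^2}\sum_{c'}\pm f(c').\notag
\end{align}
The last sum is over a finite list of configurations which does not depend on $N$ or on the matrices. It is empty if $R$ is empty.
\end{lemma}

\begin{proof}
Let $K$ run over the matrices $E_{ab}-E_{ba}$ with $a<b$. A computation with matrix units gives
\begin{align*}
\sum_K\Tr(KuKv)&=\Tr(uv^t)-\Tr(u)\Tr(v),\\
\sum_K\Tr(Ku)\Tr(Kv)&=\Tr(uv^t)-\Tr(uv).
\end{align*}
Let $\partial_K$ be the derivative at $\theta=0$ along $U_j\mapsto e^{\theta K}U_j$. It sends a letter $b$ of colour $j$ to $Kb-bK$ and annihilates the other letters. Hence $\partial_Kw=\sum_l(u_lKv_l-\hat u_lK\hat v_l)$. By invariance of Haar measure,
\[
N^{-2}\sum_K\rE\,\partial_K\Big[\Tr(Kw)\prod_{v\in R}\tr(v)\Big]=0 .
\]
Apply the first identity to the terms where $\partial_K$ acts on $w$. As $u_1$ is empty, $\Tr(u_1)\Tr(v_1)=N^2\tr(w)$, and this gives the left side of \eqref{eq:sd}. The other such terms give the first three sums. For $v\in R$, the derivative $\partial_K\Tr(v)$ is a signed sum of terms $\Tr(K\tilde v)$, with $\tilde v$ a rotation of $v$. By the second identity, these produce terms $\pm N^{-2}f(c')$ in which $w$ and $v$ are replaced by $w\tilde v$ or $w\tilde v^t$.
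\end{proof}

The following consequence can also be obtained from the Weingarten calculus of \cite{csn}.

\begin{lemma}\label{lem:rational}
There are rational functions $r_{c,p}$, regular at $0$ and depending only on the colours of $a_1,\dots,a_n$, such that for all $N\ge N_0(n)$
\[
f(c)=\sum_{p\ \mathrm{pure}}r_{c,p}(1/N)\,\mu(p).
\]
\end{lemma}

\begin{proof}
In each configuration which is not pure, choose a word with more than one colour and rotate it so that Lemma \ref{lem:sd} applies. The vector $f=(f(c))_c$ then satisfies
\[
f=f_0+(L_0+N^{-1}L_1+N^{-2}L_2)f .
\]
Here $f_0(c)=\mu(c)$ for pure $c$ and $f_0(c)=0$ otherwise, and the $L_i$ are fixed integer matrices whose rows at pure configurations are zero. The row of $L_0$ at $c$ involves only configurations with one more word than $c$, so $L_0$ is nilpotent. Thus $(I-L_0-zL_1-z^2L_2)^{-1}$ is rational in $z$ and regular at $0$.
\end{proof}

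For the configuration consisting of the single word $w=a_1\cdots a_n$, define
\begin{equation}\label{eq:phi}
\phi(w)=\sum_p r_{w,p}(0)\,\mu(p),\qquad \phi'(w)=\sum_p r_{w,p}'(0)\,\mu(p).
\end{equation}
These are polynomials, with coefficients independent of $N$, in finitely many values of $\mu$.

\begin{proposition}\label{prop:phi}
The formulas \eqref{eq:phi} define tracial linear functionals on $\cA$. The functional $\phi$ is the free product of the restrictions of $\mu$ to the $\cA_j$. If $w=a_1\cdots a_n$ is cyclically alternating, $n\geq 2$, and $\mu(a_i)=0$ for all $i$, then $\phi'(w)=0$ for $n$ odd and
$\phi'(w)=\prod_{i=1}^k\phi(a_ia_{i+k}^t)$ for $n=2k$.
\end{proposition}

\begin{proof}
Replacing every $X^{(j)}$ by $X^{(j)}\otimes I_m$ does not change $\mu$. We may therefore let $N\to\infty$ with $\mu$ fixed. Then every $f(c)$ is bounded and
\[
f(w)=\phi(w)+N^{-1}\phi'(w)+O(N^{-2}).
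\]
So $\phi$ and $\phi'$ are well defined, linear and tracial, and $\phi=\mu$ on letters.

We first show, by induction on the number of letters, that
\[
e(c):=f(c)-\prod_{w\in c}f(w)=O(N^{-2}).
\]
We have $e(c)=0$ if $c$ is pure or has only one word. Otherwise write $c=(w,R)$, with $w$ the word chosen in the proof of Lemma \ref{lem:rational}. Multiply \eqref{eq:sd} for $w$ alone by $\prod_{v\in R}f(v)$, and subtract the result from \eqref{eq:sd} for $(w,R)$. Since $w$ has fewer letters than $c$, we have $f(u,v)=f(u)f(v)+O(N^{-2})$ for each cut $w=uv$. We obtain
\[
e=(\tilde L_0+N^{-1}\tilde L_1)e+O(N^{-2}),
\]
where $\tilde L_i$ is $L_i$ with the rows of one-word configurations set to zero. As $\tilde L_0$ is nilpotent, $e=O(N^{-2})$.

Next we show, by induction on $n$, that $\phi$ vanishes on every alternating product $w=a_1\cdots a_n$ of $\mu$-centred letters. This is clear for $n=1$. If $n>1$ and $a_1,a_n$ have the same colour, then
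\[
\phi(w)=\phi\big((a_na_1-\mu(a_na_1))a_2\cdots a_{n-1}\big)+\mu(a_na_1)\phi(a_2\cdots a_{n-1})=0 .
\]
If they have different colours, apply \eqref{eq:sd} with $j$ the colour of $a_1$. Each term in the first two sums is $f(u)f(v)+O(N^{-2})$, where $u$ and $v$ are shorter non-empty alternating products. By induction $f(u)$ and $f(v)$ are $O(N^{-1})$. Hence $\phi(w)=0$, which proves freeness. The same equation gives
\[
\phi'(w)=\sum_{l}\big[\phi(u_lv_l^t)-\phi(\hat u_l\hat v_l^t)\big].
\]
By \eqref{eq:orth}, the number $\phi(a_1\cdots a_i\,a_n^t\cdots a_{i+1}^t)$ is zero unless $n=2i$. When $n=2k$ and $i=k$, it equals $P=\prod_{i=1}^k\phi(a_ia_{i+k}^t)$. If $P\ne0$, then $a_{k+1}$ has colour $j$. So the cut after $a_k$ is one of the cuts $u_lv_l$ and none of the cuts $\hat u_l\hat v_l$. Thus $\phi'(w)=P$ in every case with $n=2k$.
\end{proof}

We now return to random ensembles. Then $\mu(a)=\tr(a)$ is a random variable, and \eqref{eq:phi} defines random functionals $\phi$ and $\phi'$. Proposition \ref{prop:phi} holds for each outcome.

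\begin{proposition}\label{prop:random}
For separately invariant ensembles, any product $w$ of letters, and all large $N$,
\begin{equation}\label{eq:exact}
\rE\tr(w)=\sum_{p\ \mathrm{pure}}r_{w,p}(1/N)\,\rE\mu(p).
\end{equation}
If each $\rE\mu(p)$ is bounded in $N$, then
\begin{equation}\label{eq:master}
\rE\Tr(w)=N\,\rE\phi(w)+\rE\phi'(w)+O(N^{-1}).
\end{equation}
\end{proposition}

\begin{proof}
Let $V_1,\dots,V_{s-1},U_s$ be Haar distributed on $SO(N)$, independent of each other and of the ensembles. Conjugating $X^{(j)}$ by $V_j$ for $j<s$ preserves the joint law. Conjugating all the ensembles by $U_s$ afterwards preserves traces. The matrices $U_sV_1,\dots,U_sV_{s-1},U_s$ are independent and Haar distributed, so Lemma \ref{lem:rational} and Fubini's theorem give \eqref{eq:exact}. Expanding $r_{w,p}$ at $0$ gives \eqref{eq:master}.
\end{proof}

\section{Asymptotic Freeness with Large Fluctuations}\label{sec:critical}

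In this section and the next, the ensembles are separately invariant and each of them satisfies \eqref{eq:law}.

\begin{notation}
For a letter $a$ let $\xi(a)=\mu(a)-\tau(a)$, so that $\rE\xi(a)=O(N^{-1})$. We write $\cO_d$ for any polynomial in finitely many of the random variables $\xi(a)$ whose coefficients are constants independent of $N$, and whose monomials all have degree at least $d$.
\end{notation}

\begin{lemma}\label{lem:taylor}
Let $w=a_1\cdots a_n$ be a test word. Then $\phi'(w)=\spk(w)+\cO_1$. If $n$ is odd then $\phi(w)=\cO_3$. If $n=2k$ then, with indices modulo $n$,
\[
\phi(w)=\sum_{i=1}^k\xi(a_i)\xi(a_{i+k})\prod_{l=1}^{k-1}\tau(a_{i-l}a_{i+l})+\cO_3 .
\]
\end{lemma}

\begin{proof}
Let $b_i=a_i-\xi(a_i)$, so that $\mu(b_i)=0$. Then
\[
w=\sum_{S\subseteq\{1,\dots,n\}}\Big(\prod_{i\in S}\xi(a_i)\Big)w_S,
\]
where $w_S$ is the ordered product of the $b_i$ with $i\notin S$. By \eqref{eq:phi}, both $\phi(w_S)$ and $\phi'(w_S)$ are $\cO_0$. Moreover
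\[
\phi(b_ib_{i'})=\tau(a_ia_{i'})+\cO_1,\qquad \phi(b_ib_{i'}^t)=\tau(a_ia_{i'}^t)+\cO_1,
\]
since all four traces vanish when the colours differ. Thus $\phi'(w)=\phi'(w_\emptyset)+\cO_1=\spk(w)+\cO_1$ by Proposition \ref{prop:phi}.

If $|S|\le1$, some rotation of $w_S$ is a non-empty alternating product, so $\phi(w_S)=0$. If $S=\{i,i'\}$ with $i<i'$, then $w_S$ is a rotation of
\[
(b_{i'+1}\cdots b_{i-1})(b_{i+1}\cdots b_{i'-1}),
\]
and both factors are alternating. By \eqref{eq:orth}, $\phi(w_S)=0$ unless $n=2k$ and $i'=i+k$. In that case $\phi(w_S)=\prod_{l=1}^{k-1}\phi(b_{i-l}b_{i+l})$. The sets with $|S|\geq3$ contribute $\cO_3$.
\end{proof}

\begin{theorem}\label{thm:critical}
Let $\cA_1,\dots,\cA_s$ be separately invariant ensembles, each with a limit infinitesimal law. Suppose that for all letters $a_1,a_2,\dots$
\begin{align}
N\,\rE[\xi(a_1)\xi(a_2)]&\to\sigma(a_1,a_2),\label{eq:two}\\
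N\,\rE[\xi(a_1)\cdots\xi(a_r)]&\to0\qquad(r\ge3).\label{eq:three}
\end{align}
Then the ensembles are asymptotically free and have a joint limit infinitesimal law. On test words, $\tau'$ vanishes for odd length and is given by \eqref{eq:newrule} for even length. In particular, if $\sigma=0$ then the ensembles are asymptotically real infinitesimally free.
\end{theorem}

\begin{proof}
The hypotheses give $\rE\,\cO_1=O(N^{-1})$ and $\rE\,\cO_3=o(N^{-1})$. In particular every $\rE\mu(p)$ is bounded, so \eqref{eq:master} holds. Substitute Lemma \ref{lem:taylor} into \eqref{eq:master} and apply Lemma \ref{lem:test}.
\end{proof}

\begin{remark}\label{rem:cm}
The left side of \eqref{eq:two} is $N^{-1}\Cov(\Tr a_1,\Tr a_2)+O(N^{-1})$, with the bilinear covariance. Under the hypotheses of \cite[Theorem 5.9]{cm}, all joint cumulants of the variables $N\xi(a)$ are bounded. Hence $\rE[\xi(a_1)\cdots\xi(a_r)]=O(N^{-r})$, and that theorem follows from the case $\sigma=0$.
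\end{remark}

\section{Necessary and Sufficient Conditions}\label{sec:iff}

\subsection{Self-adjoint ensembles}
We write $\Var(Z)=\rE|Z-\rE Z|^2$. By \eqref{eq:law},
\begin{equation}\label{eq:xivar}
\rE|\xi(a)|^2=N^{-2}\big(\Var(\Tr a)+O(1)\big).
\end{equation}
For self-adjoint ensembles, positivity bounds the higher powers of one trace by the square of another.

\begin{lemma}\label{lem:positive}
Suppose that the ensembles are self-adjoint. Then every moment of $|\xi(a)|$ is bounded in $N$, so \eqref{eq:master} holds. If $d\ge1$ and $P=\cO_d$, then there are a constant $C$ and a finite set $F$ of letters, having only colours which occur in $P$, such that
\[
|P|\le C\sum_{b\in F}|\xi(b)|^d .
\]
\end{lemma}

\begin{proof}
We may assume that $a$ is centred. Let $r\geq1$ and $b=(a^*a)^r$. The Cauchy--Schwarz and Jensen inequalities give $|\xi(a)|^{2r}\le\mu(a^*a)^r\le\mu(b)$. As $\rE\mu(b)$ converges, the first claim follows.

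For the second, the arithmetic-geometric mean inequality reduces us to $P=\xi(a)^r$ with $r\ge d$. If $|\xi(a)|^{2r}\le2\tau(b)+1$, then $|\xi(a)|^r\le C|\xi(a)|^d$. Otherwise $\mu(b)>2\tau(b)+1\ge1$. Then $\xi(b)\ge\mu(b)/2$, and
$|\xi(a)|^r\le\mu(b)^{1/2}\le\mu(b)^d\le2^d\xi(b)^d$.
\end{proof}

Taking $d=3$, we see that for self-adjoint ensembles \eqref{eq:three} follows from the Lyapunov condition $\rE|\Tr a-\rE\Tr a|^3=o(N^2)$ for all letters $a$.

Positivity also prevents the fluctuations from cancelling in mixed moments. Let $a$ and $b$ be centred letters of different colours. By \eqref{eq:krew} and the inequality $\mu(aa^*)\ge|\xi(a)|^2$,
\begin{align}\label{eq:key}
\phi(aba^*b^*)&=|\xi(a)|^2\mu(bb^*)+\big(\mu(aa^*)-|\xi(a)|^2\big)|\xi(b)|^2\\
&\ge|\xi(a)|^2\mu(bb^*).\notag
\end{align}

We say that a self-adjoint ensemble has a \emph{scalar limit} if $\tau(bb^*)=0$ for all its centred letters $b$. An example is a norm-bounded ensemble of bounded rank.

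\begin{theorem}\label{thm:main}
Let $\cA_1,\dots,\cA_s$ be separately invariant self-adjoint ensembles, each with a limit infinitesimal law.
\begin{enumerate}
\item[$(i)$] For each test word $w$ there are a constant $C$ and a finite set $F$ of letters such that
\[
|\rE\Tr(w)-\spk(w)|\le\frac CN\Big(1+\sum_{b\in F}\Var(\Tr b)\Big).
\]
In particular, \eqref{eq:var} implies that the ensembles are asymptotically real infinitesimally free.
\item[$(ii)$] Conversely, suppose that the ensembles are asymptotically real infinitesimally free and that at least two have a non-scalar limit. Then \eqref{eq:var} holds in all the ensembles.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:master} and Lemma \ref{lem:taylor},
\[
\rE\Tr(w)-\spk(w)=N\,\rE\,\cO_2+\rE\,\cO_1+O(N^{-1}).
\]
The linear terms of $\cO_1$ have expectation $O(N^{-1})$. Lemma \ref{lem:positive} with $d=2$ and \eqref{eq:xivar} bound the remaining terms. This proves $(i)$.

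For $(ii)$, let $a$ be a centred letter. Choose an ensemble of another colour with a non-scalar limit, and in it a centred letter $b_1$ with $\alpha=\tau(b_1b_1^*)>0$. Let $b_2=b_1b_1^*-\alpha$, which is centred and self-adjoint. With $y=\mu(b_1b_1^*)\ge0$ we have, for every outcome,
\[
\mu(b_1b_1^*)+\mu(b_2b_2^*)\ge y+(y-\alpha)^2\ge c:=\min(\alpha/2,\alpha^2/4).
\]
Let $w_i=ab_ia^*b_i^*$. These are test words, and \eqref{eq:key} gives
\begin{equation}\label{eq:lower}
c\,N\,\rE|\xi(a)|^2\le N\,\rE\phi(w_1)+N\,\rE\phi(w_2).
\end{equation}
Both $\rE\Tr(w_i)$ and $\rE\phi'(w_i)$ are bounded, so by \eqref{eq:master} the right side is bounded. Hence $\rE|\xi(a)|^2=O(N^{-1})$ for every letter $a$. By Lemma \ref{lem:positive} it follows that $\rE\,\cO_1\to0$, and so $\rE\phi'(w_i)\to\spk(w_i)$. By hypothesis $\rE\Tr(w_i)$ has the same limit. Now \eqref{eq:master} shows that the right side of \eqref{eq:lower} tends to $0$, and \eqref{eq:xivar} gives \eqref{eq:var}.
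\end{proof}

For independent ensembles there is a criterion which covers scalar limits as well.

\begin{theorem}\label{thm:all}
Let $\cA_1,\dots,\cA_s$ be independent self-adjoint ensembles, each with a limit infinitesimal law, all but at most one of them $SO(N)$-invariant. They are asymptotically real infinitesimally free if and only if
\begin{equation}\label{eq:product}
\Var(\Tr a)\cdot\rE\Tr(bb^*)=o(N^2)
\end{equation}
for all centred letters $a$ and $b$ of different colours.
\end{theorem}

\begin{proof}
We have $\rE\Tr(bb^*)=N\tau(bb^*)+O(1)$. If two of the limits are non-scalar, then \eqref{eq:product} is equivalent to \eqref{eq:var}, and Theorem \ref{thm:main} applies. So assume that at most one is non-scalar. By \eqref{eq:xivar}, condition \eqref{eq:product} is equivalent to
\begin{equation}\label{eq:product2}
\rE|\xi(a)|^2\cdot\rE\Tr(bb^*)\to0 .
\end{equation}

Let $\cA_j$ have a scalar limit, and let $\cK_j$ be its set of centred letters. By the Cauchy--Schwarz inequality $\cK_j$ is an ideal, and it is closed under transposition. For $x\in\cK_j$ we have $\rE|\mu(x)|^2\le\rE\mu(xx^*)=O(N^{-1})$. By \eqref{eq:law} and Lemma \ref{lem:positive}, every non-empty product of factors $\mu(x)$ with $x\in\cK_j$ therefore has expectation $O(N^{-1})$.

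Every test word $w$ contains a letter from some such $\cK_j$. Hence $\spk(w)=0$, and by independence $\rE\mu(p)=O(N^{-1})$ for each pure configuration $p$ of its letters. By \eqref{eq:exact}, $\rE\Tr(w)=N\,\rE\phi(w)+O(N^{-1})$. So asymptotic real infinitesimal freeness is equivalent to $N\,\rE\phi(w)\to0$ for all test words. By \eqref{eq:key} and independence, this implies \eqref{eq:product2}.

Conversely, assume \eqref{eq:product2}. If $w$ contains letters from two ensembles with scalar limits, then $\rE\mu(p)=O(N^{-2})$ for all $p$ and we are done. Otherwise, up to rotation, $w=a_1x_1\cdots a_kx_k$, where the $a_i$ lie in the ensemble with a non-scalar limit and the $x_i$ lie in one $\cK_j$. Condition \eqref{eq:product2}, with $b$ in the former ensemble, shows that $\rE|\xi(x)|^2=o(N^{-1})$ for all $x\in\cA_j$. By Lemma \ref{lem:positive}, the terms of \eqref{eq:krew} in which $\Kr(\pi)$ has two or more blocks have expectation $o(N^{-1})$. Therefore
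\[
N\,\rE\phi(w)=\rE[\xi(a_1)\cdots\xi(a_k)]\cdot\rE\Tr(x_1\cdots x_k)+o(1).
\]
If $k=1$ the product is $O(N^{-1})$. If $k\ge2$, let $y=x_2\cdots x_k\in\cK_j$. Then $\rE\Tr(yy^*)$ and $\rE|\xi(a_2)\cdots\xi(a_k)|^2$ are bounded. By the Cauchy--Schwarz inequality, the modulus of the product is at most
$C\big(\rE|\xi(a_1)|^2\,\rE\Tr(x_1x_1^*)\big)^{1/2}$, which tends to $0$.
\end{proof}

\subsection{Ensembles without adjoints}
Without positivity we cannot reduce to second moments. The case $\sigma=0$ of Theorem \ref{thm:critical} is nevertheless optimal, in the following sense. Let $W=N^{-1}ZZ^t$, where $Z$ is an $N\times N$ matrix of independent standard real Gaussians. This ensemble is orthogonally invariant, has a limit infinitesimal law \cite{mvb}, and has bounded cumulants of traces of order at least two \cite{r}. All free cumulants of its limit are equal to $1$.

\begin{proposition}\label{prop:wishart}
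Let $\cA_1$ be any ensemble with a limit infinitesimal law, independent of $W$. Then $\cA_1$ and $W$ are asymptotically real infinitesimally free if and only if
$N\,\rE[\xi(a_1)\cdots\xi(a_r)]\to0$ for all $r\ge2$ and all $a_1,\dots,a_r\in\cA_1$.
\end{proposition}

\begin{proof}
Sufficiency follows from independence and Theorem \ref{thm:critical}. For necessity, we may assume that the $a_i$ are centred. Let $x=W-1$, $w=xa_1\cdots xa_r$, and $m_N=\rE[\xi(a_1)\cdots\xi(a_r)]$. The partitions $\pi$ and $\Kr(\pi)$ in \eqref{eq:krew} together have $r+1$ blocks of total size $2r$, so at least two of these blocks are singletons. Separating the term $\pi=1_r$ gives
\begin{equation}\label{eq:wishart}
\rE\phi(w)=(1+o(1))\,m_N+\rE P,
\end{equation}
where $P=\cO_2$ and each monomial of $P$ has fewer than $r$ factors from $\cA_1$.

We first show that $m_N=O(N^{-1})$ by induction on $r$, the case $r=1$ being \eqref{eq:law}. The induction hypothesis and independence give $\rE P=O(N^{-1})$, and $\rE\mu(p)=O(1+|m_N|)$ for every pure $p$. Since $\rE\tr(w)=O(N^{-1})$, equation \eqref{eq:exact} gives $\rE\phi(w)=O((1+|m_N|)/N)$. Comparison with \eqref{eq:wishart} completes the induction.

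Consequently $\rE\,\cO_1\to0$ and \eqref{eq:master} holds. By Lemma \ref{lem:taylor} and real infinitesimal freeness, $N\,\rE\phi(w)\to0$. We finish with a second induction, on $r\ge2$. Each monomial of $P$ has either at least two factors of one colour or exactly one of each colour. In both cases its expectation is $o(N^{-1})$. So $Nm_N\to0$ by \eqref{eq:wishart}.
\end{proof}

\section{Two Small Examples}\label{sec:examples}

Let $A$ and $B$ be diagonal matrices whose $2N$ diagonal entries are independent uniform signs, and let $U$ be an independent Haar orthogonal matrix. The ensembles $a=UAU^t$ and $b=B$ are independent, the first is invariant, and both satisfy \eqref{eq:law} with $\tau'=0$ and no error term. Averaging over the signs first,
\[
\rE\Tr(abab)=\sum_{i,j}\rE\,U_{ij}^4=\frac{3N}{N+2}\to3 .
\]
Real infinitesimal freeness would give the limit $1$. Thus some hypothesis on fluctuations is needed in \cite[Theorem 5.9]{cm}. Here $\sigma(a,a)=\sigma(b,b)=1$, and \eqref{eq:newrule} gives the correct value $1+1+1$.

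Next let $Y=(1+\epsilon N^{-\gamma})Z$, where $Z$ is a GOE matrix with standard semi-circular limit, $\epsilon$ is an independent uniform sign, and $\frac12\le\gamma<1$. Since $\rE(1+\epsilon N^{-\gamma})^k=1+\binom k2N^{-2\gamma}+O(N^{-4\gamma})$, the ensemble $Y$ has a limit infinitesimal law. Traces of polynomials in $Y$ have variance $O(N^{2-2\gamma})$, and $\Var(\Tr Y^2)\sim4N^{2-2\gamma}$. So hypothesis (a) fails for all these $\gamma$. By Theorem \ref{thm:main}, two independent copies of $Y$ are asymptotically real infinitesimally free if and only if $\gamma>\frac12$.

\section{The Invariance Group: First Step}\label{sec:step1}

Let $G_N\subseteq O(N)$ be closed subgroups, defined for $N$ in an infinite set. Let $g$ be Haar distributed on $G_N$, and write $A^g=gAg^t$. We borrow the word ``liberating'' from \cite{af}.

\begin{definition}
The sequence $(G_N)$ is \emph{infinitesimally liberating} if the following holds along every subsequence. Whenever $X$ and $Y$ are deterministic real ensembles, bounded in operator norm and with limit infinitesimal laws, the ensembles $X^g$ and $Y$ are asymptotically real infinitesimally free.
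\end{definition}

The ensembles $X^g$ and $Y$ are independent, and their traces do not fluctuate at all. So they satisfy every hypothesis of \cite[Theorem 5.9]{cm}, with $G_N$ in place of $O(N)$.

\begin{theorem}\label{thm:group}
The sequence $(G_N)$ is infinitesimally liberating if and only if $G_N\supseteq SO(N)$ for all sufficiently large $N$.
\end{theorem}

\begin{remark}
There is no such rigidity at leading order. Let $G_N=O(N-1)$ be the stabilizer of the first basis vector. It makes bounded deterministic ensembles with limit distributions asymptotically free, because deleting the first row and column is a perturbation of rank at most two. But for $A=B=E_{11}$ we have $\rE\Tr(A^gB)=1$, where real infinitesimal freeness requires the limit $0$.
\end{remark}

If $G_N\supseteq SO(N)$ then $X^g$ is $SO(N)$-invariant, and Theorem \ref{thm:main} applies. For the rest of the paper we assume that $(G_N)$ is infinitesimally liberating, and we prove the converse.

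\subsection{A uniform estimate}
The hypothesis concerns only matrices with limit infinitesimal laws. We extend it to arbitrary matrices by convexity.

To \emph{halve} a finite set is to divide it into two parts whose sizes differ by at most one. A \emph{quartering} is the partition obtained by halving a set and then halving both parts. Two subsets of $\{1,\dots,n\}$ are \emph{compatible} if both are unions of blocks of one quartering.

\begin{lemma}\label{lem:convex}
Let $n\ge4$ and $x\in[-1,1]^n$. Then $x$ is a linear combination of indicator vectors $1_S$, where each $S$ is a half of $\{1,\dots,n\}$ or the whole set. Also $x\otimes x$ is a linear combination of tensors $1_S\otimes1_{S'}$ with $S$ and $S'$ compatible. The absolute values of the coefficients sum to at most $10$ in the first case and at most $200$ in the second.
\end{lemma}

\begin{proof}
Let $T$ have $m\ge2$ elements, let $h=\lfloor m/2\rfloor$, and let $y\in[-1,1]^T$ have mean $\bar y$. As $\frac13\le\frac hm\le\frac12$, the vector $z=\frac hm1_T+\frac16(y-\bar y1_T)$ lies in $[0,1]^T$. Its coordinates sum to $h$, so it is a convex combination of indicators of $h$-element subsets. Now $y=6z+(\bar y-6h/m)1_T$, which gives the first claim.

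For the second, expand the first factor of $x\otimes x$ in this way. For each set $S$ which appears, choose a half $T$ with $S\in\{T,T\cup T^c\}$. Write the second factor as $x1_T+x1_{T^c}$, and apply the first paragraph to $T$ and to $T^c$.
\end{proof}

Let $H_{+}$ and $H_{-}$ be the real vector spaces of Hermitian matrices with $A^t=A$ and $A^t=-A$ respectively. Thus $H_+$ consists of the real symmetric matrices, and $H_-=i\,\mathfrak{so}(N)$. Write $A_\circ=A-\tr(A)I$, and define the multilinear forms
\begin{align*}
\Delta_2(A;B)&=\rE\Tr(A_\circ^gB_\circ),\\
\Delta_4(A,\tilde A;B,\tilde B)&=\rE\Tr(A_\circ^gB_\circ\tilde A_\circ^g\tilde B_\circ)-\tr(A_\circ\tilde A_\circ^t)\tr(B_\circ\tilde B_\circ^t).
\end{align*}
Let $\delta_N$ be the supremum of $|\Delta_2(A;B)|$ and $|\Delta_4(A,A;B,B)|$ over all $A,B\in H_+\cup H_-$ of operator norm at most $1$.

\begin{lemma}\label{lem:uniform}
We have $\delta_N\to0$.
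\end{lemma}

\begin{proof}
By the spectral theorem, such an $A$ equals $\sum_{\alpha=1}^nx_\alpha e_\alpha$ with $x\in[-1,1]^n$. Here, for some orthonormal basis $(v_\alpha)$ of $\bR^N$, either $n=N$ and $e_\alpha=v_\alpha v_\alpha^t$, or $n=\lfloor N/2\rfloor$ and
$e_\alpha=i(v_{2\alpha-1}v_{2\alpha}^t-v_{2\alpha}v_{2\alpha-1}^t)$.
Put $e_S=\sum_{\alpha\in S}e_\alpha$. Write $B=\sum y_\alpha f_\alpha$ in the same way.

Suppose that $\delta_N\not\to0$. By Lemma \ref{lem:convex}, along a subsequence, either $\Delta_2(e_S;f_T)$ or $\Delta_4(e_S,e_{S'};f_T,f_{T'})$ is bounded away from $0$. Here $S,S'$ are unions of blocks of one quartering and $T,T'$ are unions of blocks of another. Label the blocks in order of size. Pass to a further subsequence on which the following are constant: the residue of $N$ modulo $8$, the types $\pm$, and the labels of the blocks making up $S,S',T,T'$.

Let $X$ consist of the four matrices $e_Q$, as $Q$ runs over the blocks of the first quartering, multiplied by $i$ in the skew case so that they are real. Define $Y$ in the same way from the $f_\alpha$. The trace of a fixed non-constant monomial in $X$ and $X^t$ is a fixed multiple of the size of a block. That size is an affine function of $N$ along our subsequence. So $X$, and likewise $Y$, has a limit infinitesimal law.

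Let $a,\tilde a,b,\tilde b$ be the letters obtained by centring $e_S,e_{S'},f_T,f_{T'}$ with respect to $\tau$. By hypothesis,
\[
\rE\Tr(a^gb)\to0,\qquad \rE\Tr(a^gb\tilde a^g\tilde b)\to\tau(a\tilde a^t)\tau(b\tilde b^t).
\]
Centring with respect to $\tr$ instead changes each letter by a scalar of size $O(N^{-1})$. The terms containing two or more of these scalars contribute $O(N^{-1})$. A term containing exactly one is $O(1)$ times the expected normalized trace of an alternating product of centred letters, so it tends to $0$ by asymptotic freeness. Thus both $\Delta_2$ and $\Delta_4$ tend to $0$, a contradiction.
\end{proof}

Next we replace operator norms by Hilbert--Schmidt norms. We use Haagerup's theorem \cite{h}: if $\beta$ is a bilinear form on $M_N(\bC)$, with norm $\|\beta\|$ relative to the operator norm, then there are states $\omega_1,\dots,\omega_4$ such that for all $X$ and $Y$
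\begin{equation}\label{eq:haagerup}
|\beta(X,Y)|\le\|\beta\|\big(\omega_1(X^*X)+\omega_2(XX^*)\big)^{1/2}\big(\omega_3(Y^*Y)+\omega_4(YY^*)\big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:hs}
For large $N$, the group $G_N$ is irreducible on $\bC^N$, and for all $A,B\in H_+\cup H_-$
\[
|\Delta_4(A,A;B,B)|\le256\,\delta_N\tr(A^2)\tr(B^2).
\]
\end{lemma}

\begin{proof}
The commutant of $G_N$ is closed under adjoints and transposes. If it is not $\bC I$, it contains a traceless $A\in H_+\cup H_-$ of norm $1$. Then $\delta_N\ge\Delta_2(A;A)=\Tr(A^2)\ge1$. This proves irreducibility for large $N$. By Schur's lemma, $\rE X^g=\tr(X)I$ for all $X$.

Let $Q$ be a $G_N$-invariant real quadratic form on $H_\pm$, with $|Q(A)|\le\eta$ whenever $\|A\|\le1$. We claim that $|Q(A)|\le16\eta\tr(A^2)$. The polarization of $Q$ is bounded by $2\eta$ on contractions. Extend it complex bilinearly, and compose it in each variable with the contraction $X\mapsto\frac12(X\pm X^t)$. Splitting each variable into Hermitian and anti-Hermitian parts, we get a bilinear form $\beta$ on $M_N(\bC)$ with $\|\beta\|\le8\eta$. By invariance and \eqref{eq:haagerup},
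\[
|Q(A)|=|\beta(A^g,A^g)|\le4\eta\,(\omega_1+\omega_2+\omega_3+\omega_4)\big((A^2)^g\big).
\]
Averaging over $g$ proves the claim.

The real number $\Delta_4(A,A;B,B)$ is a $G_N$-invariant quadratic form in $A$ and, separately, in $B$. Apply the claim first in $A$ and then in $B$.
\end{proof}

\subsection{A sum rule}
Let $H_+^0$ be the space of traceless matrices in $H_+$. The Hermitian matrices form a Euclidean space for $\langle X,Y\rangle=\Tr(XY)$, and this space is the orthogonal sum $\bR I\oplus H_+^0\oplus H_-$.

\begin{proposition}\label{prop:irreducible}
For large $N$, the representations of $G_N$ on $H_+^0$ and $H_-$ are absolutely irreducible.
\end{proposition}

\begin{proof}
Let $E$ be an irreducible real subrepresentation of $H_+^0$ or of $H_-$. Let $d=\dim E$, and let $e_1,\dots,e_d$ be an orthonormal basis of $E$. Define a symmetric operator on the Hermitian matrices by
\[
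\Phi(X)=\sum_{\alpha=1}^de_\alpha Xe_\alpha .
\]
We compute the sum of the squares of its eigenvalues in two ways. The operator $X\mapsto uXv$ on $M_N(\bC)$ has trace $\Tr(u)\Tr(v)$, so this sum is
\[
\sum_{\alpha,\alpha'}\Tr(e_\alpha e_{\alpha'})^2=d .
\]

On the other hand, $\Phi$ commutes with $G_N$ and with transposition. By Lemma \ref{lem:hs}, $\Phi(I)=(d/N)I$. Hence $\Phi$ preserves $H_+^0$ and $H_-$. Let $A\in E$ with $\Tr(A^2)=1$. The operator $X\mapsto\rE[\langle A^g,X\rangle A^g]$ on $E$ is symmetric, commutes with $G_N$, and has trace $1$. So it is the scalar $1/d$, which means that $\rE[A^g\otimes A^g]=d^{-1}\sum_\alpha e_\alpha\otimes e_\alpha$. For a unit vector $B$ in $H_+^0$ or in $H_-$, Lemma \ref{lem:hs} now gives
\[
d^{-1}\langle B,\Phi(B)\rangle=\rE\Tr(A^gBA^gB)=N^{-2}\big(\pm1+O(\delta_N)\big),
\]
with an absolute implied constant. Thus each of the $N^2-1$ eigenvalues of $\Phi$ on $H_+^0\oplus H_-$ has modulus $dN^{-2}(1+O(\delta_N))$. Comparing the two computations,
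\[
d=\frac{d^2}{N^2}+(N^2-1)\frac{d^2}{N^4}\big(1+O(\delta_N)\big).
\]
So $d=(\frac12+o(1))N^2$, uniformly in $E$. Both $H_+^0$ and $H_-$ have dimension $\frac12N^2+O(N)$. They are therefore irreducible over $\bR$ for large $N$.

To pass to $\bC$, let $V=\bR^N$. The irreducible representations $\bR I$, $H_+^0$ and $H_-$ have different dimensions. Hence $\mathrm{Sym}^2V$ and $\Lambda^2V$ have no common constituent, and every $G_N$-invariant tensor in $V^{\otimes4}$ lies in $(\mathrm{Sym}^2V)^{\otimes2}\oplus(\Lambda^2V)^{\otimes2}$. So the permutation $(12)(34)$ fixes every invariant tensor. The space of invariant tensors is stable under $S_4$, so the conjugate permutation $(13)(24)$ also fixes it pointwise. This says that every $G_N$-endomorphism of $V\otimes V$ is symmetric. A $G_N$-endomorphism of $H_+^0$ or of $H_-$ therefore has a real eigenvalue, and so is a scalar.
\end{proof}

\section{The Invariance Group: Second Step}\label{sec:step2}

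The Lie algebra of $G_N$ is a subrepresentation of $\mathfrak{so}(N)$. By Proposition \ref{prop:irreducible}, for large $N$ either $G_N\supseteq SO(N)$ or $G_N$ is finite. This argument is known as Larsen's alternative; see \cite[Theorem 1.1]{gt}. Finite groups with the property in Proposition \ref{prop:irreducible} do exist in arbitrarily large dimension. We shall show that they fail to produce even ordinary freeness.

Let $G\subseteq O(N)$ be finite and absolutely irreducible on $H_+^0$ and $H_-$, and let $F$ be its generalized Fitting subgroup. We need two results of Guralnick and Tiep. First, by \cite[Theorem 1.5]{gt}, if $N>1333$ then one of the following holds.
\begin{enumerate}
\item[(E)] $N=2^a$ and $F=Z(G)E$, where $E$ is extraspecial of order $2^{1+2a}$.
\item[(L)] $F/Z(F)$ is $PSp_{2n}(q)$ with $q\in\{3,5\}$, or is $PSU_n(2)$, and $\bC^N$ is a Weil module for $F$. Its dimension is $(q^n\pm1)/2$ in the first case, and $(2^n+2(-1)^n)/3$ or $(2^n-(-1)^n)/3$ in the second.
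\end{enumerate}
Second, by \cite[Theorem 1.7]{gt}, every eigenspace of an element of $G\setminus\{\pm I\}$ has dimension at most $7N/8$.

\begin{lemma}\label{lem:involution}
There is an integer $m\geq 1$ with the following property. For large $N$, every such group $G$ contains an involution $h$ such that $|\tr h|\le\frac34$ and $(h^gh)^m=I$ for all $g\in G$.
\end{lemma}

\begin{proof}
By the second result, any involution $h\ne\pm I$ in $G$ has $|\tr h|\le\frac34$.

In case (E) we have $Z(G)\subseteq\{\pm I\}$, so the normal subgroup $F$ has exponent $4$. Since $a\ge2$, the group $E$ contains a non-central involution $h$. Then $h^gh\in F$, and so $(h^gh)^4=I$.

In case (L), the group $L=[F,F]$ is quasisimple and normal in $G$. Let $\Gamma$ be $Sp_{2n}(q)$ or $SU_n(2)$ respectively. For large $n$, $\Gamma$ is the universal central extension of $L/Z(L)$, and its automorphisms are products of inner, diagonal and field automorphisms \cite[\S2.5 and \S6.1]{gls}. So $L$ is a central quotient of $\Gamma$, and automorphisms of $L$ lift to $\Gamma$. Every automorphism of $\Gamma$ preserves $\rank(y-1)$ for $y\in\Gamma$, the rank being taken on the natural module.

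Choose a non-central involution $\tilde h\in\Gamma$ with $\rank(\tilde h-1)\le2$. In the symplectic case, let it be $-1$ on a hyperbolic plane and $1$ on the orthogonal complement. In the unitary case, take a transvection. Let $h$ be its image in $L$, which is a non-central involution. For $g\in G$, the product $h^gh$ is the image of some $y\in\Gamma$ with $\rank(y-1)\le4$. The minimal polynomial of $y$ has degree at most $5$, over a field with at most $5$ elements. So $y$ is a unit in a ring with at most $5^5$ elements, and its order is at most $5^5$. Thus $m=(5^5)!$ works in all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
It remains to exclude the possibility that $G_N$ is finite for infinitely many $N$. Suppose that it is, and take $h_N$ from Lemma \ref{lem:involution}. Each $h_N$ is a real symmetric matrix. Along a subsequence, $\tr h_N\to\alpha$ with $|\alpha|\le\frac34$, and the fractional part of $(1+\alpha)N/2$ converges.

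Change the signs of $o(N)$ eigenvalues of $h_N$ to obtain a symmetric orthogonal matrix $k_N$ in which the eigenvalue $1$ has multiplicity $\lfloor(1+\alpha)N/2\rfloor$. Then $k_N$ has a limit infinitesimal law, so $k_N^g$ and $k_N$ are asymptotically free. Since $\rank(h_N-k_N)=o(N)$, the matrices $h_N^g$ and $h_N$ are asymptotically free too. Their limits $u$ and $v$ satisfy $u^2=v^2=1$ and $\tau(u)=\tau(v)=\alpha$.

Let $u_\circ=u-\alpha$ and $v_\circ=v-\alpha$. The algebra generated by $u$ is spanned by $1$ and $u_\circ$, and likewise for $v$. Therefore $(uv)^m-1$ is $(u_\circ v_\circ)^m$ plus a linear combination of alternating products of $u_\circ$ and $v_\circ$ of length less than $2m$. By \eqref{eq:orth},
\[
\tau\big((v_\circ u_\circ)^m\,((uv)^m-1)\big)=(1-\alpha^2)^{2m}>0 .
\]
But the left side is $0$, because $(h_N^gh_N)^m=I$ for every $N$ in the subsequence and every $g\in G_N$. This contradiction completes the proof.
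\end{proof}

\end{document}
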